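\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\adj}{\operatorname{adj}}

\title{An extremal divisor on $\overline{\mathcal{M}}_{11}$}
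\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the curves of genus $11$ lying on a K3 surface that contains a line form a rigid and extremal divisor in $\overline{\mathcal{M}}_{11}$, and that the Brill--Noether divisors of this genus, though of minimal slope, are not extremal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A hyperplane section of a K3 surface of degree $2g-2$ in $\PP^g$ is a canonical curve of genus $g$. In genus $11$ this construction can be reversed. Mukai~\cite{Mukai11} proved that a general curve of genus $11$ is a section of exactly one K3 surface, so that $\Mb_{11}$ is birational to a $\PP^{11}$-bundle over the moduli space of K3 surfaces of degree $20$. A condition on the surface therefore becomes a condition on the curve. In this paper we study the condition that the surface contains a line.

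The classes of effective divisors on $\Mb_g$ span a cone whose closure is the pseudo-effective cone $\Eff(\Mb_g)$. Finding its extremal rays is a long-standing problem, surveyed in~\cite{CFM}. The Brill--Noether divisors were used in~\cite{HarrisMumford}\cite{EisenbudHarris} to show that $\Mb_g$ is of general type for large $g$, and~\cite{HarrisMorrison} conjectured that they have the smallest possible slope. This is false in genus $10$~\cite{FarkasPopa}, and we refer to~\cite{BakkerGrushevsky} for the behaviour of the slope in large genus.

On moduli spaces of pointed curves, infinitely many extremal divisors are known~\cite{ChenCoskun}\cite{Mullane}. Without marked points there are very few. The cone is known for $g=3$~\cite{Rulla}. For each $3\leq g\leq 10$ the minimal slope is attained by a rigid divisor that spans an extremal ray. It is a Brill--Noether divisor for $g=3,5,7,8,9$, a Gieseker--Petri divisor for $g=4,6$, and the divisor of K3 sections for $g=10$~\cite{FarkasPopa}\cite{Farkas}\cite{Fedorchuk}\cite{Muller}. To our knowledge, the literature contains no extremal ray of $\Eff(\Mb_g)$ for any $g\geq 11$ besides those of the boundary divisors.

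In genus $11$ the slope no longer singles out a divisor. The minimal slope is $7$~\cite{Tan}. It is attained by two different Brill--Noether divisors, $\Mb^1_{11,6}$ and $\Mb^2_{11,9}$, and by~\cite{EisenbudHarris} the class of each is a positive multiple of
\begin{equation*}
\beta=7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-15\delta_5.
\end{equation*}
In particular neither is rigid. Further,~\cite{FarkasPopa} used Mukai's theorem to produce large moving families of divisors of slope $7$. This leaves two questions: whether $\beta$ is extremal, and whether $\Mb_{11}$ has an extremal divisor meeting the interior at all. We answer both, using the locus
\begin{equation*}
D=\overline{\{[X]\in\MM_{11}\mid X\text{ is a hyperplane section of a smooth K3 surface }S\subset\PP^{11}\text{ containing a line}\}}.
\end{equation*}

In \S\ref{divisor} we show that $D$ is a divisor, and that it contains every stable curve formed by attaching $\PP^1$ to a curve of genus $9$ at three points. A Lefschetz pencil on a general K3 surface gives a moving curve $R$ in $\Mb_{11}$. In \S\ref{moving} we use it to locate the class of $D$.

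\begin{restatable}{thm}{classthm}
\label{thm:class}
The locus $D$ is an irreducible divisor in $\Mb_{11}$ with $R\cdot D=0$. Its class has the form
\begin{equation*}
D=b\beta-\sum_{i=1}^5c_i\delta_i
\end{equation*}
with $b>0$, all $c_i\geq 0$, and $c_2>0$. In particular $D$ has slope $7$.
\end{restatable}

On a K3 surface containing a line there are pencils with a member that consists of the line and a curve of genus $9$ meeting it at a single point. Stable reduction turns these pencils into curves $B$ that cover $D$. In \S\ref{covering} we show that $6R$ is numerically the sum of $B$ and a curve in $\Delta_2$ that meets $D$ positively. Hence
\begin{equation*}
B\cdot D<0.
\end{equation*}
This way of obtaining a negative covering curve, by splitting a boundary curve off a moving curve, is due to Mullane~\cite[\S5]{Mullane}.

\begin{restatable}{thm}{extremal}
\label{thm:extremal}
The divisor $D$ is rigid and spans an extremal ray of $\Eff(\Mb_{11})$. It is the only irreducible divisor of slope $7$ whose class $a\lambda-\sum b_i\delta_i$ has $b_2\ne 9b_0$.
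\end{restatable}

Thus $D$ takes the place that the Brill--Noether divisors hold in lower genus.

\begin{restatable}{cor}{brillnoether}
\label{cor:BN}
The Brill--Noether divisors in $\Mb_{11}$ are not extremal. Their class lies in the cone spanned by $D$ and the boundary divisors, whereas $D$ lies outside the cone spanned by the Brill--Noether and boundary divisors.
\end{restatable}

We do not compute the numbers $b$ and $c_i$, and we do not know whether $D$ and the boundary divisors generate $\Eff(\Mb_{11})$. We work over $\CC$ throughout.

\section{Preliminaries}
\subsection{K3 surfaces of genus $11$}\label{K3}
Let $\FF$ be the moduli space of pairs $(S,L)$, where $S$ is a smooth K3 surface and $L$ is a very ample class with $L^2=20$. Let $\PPP$ be the moduli space of pairs $(S,X)$, where $X\in|L|$ has at worst nodes. The underlying stacks are separated, smooth and irreducible, of dimensions $19$ and $30$. The projection $\pi:\PPP\longrightarrow\FF$ is a smooth map of stacks whose fibres are open subsets of $|L|\cong\PP^{11}$.

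A connected nodal curve with very ample dualising sheaf is stable. It has no separating node, since such a node is a base point of the dualising sheaf. As $\omega_X=L|_X$, there is a morphism
\begin{equation*}
\mu:\PPP\longrightarrow\Mb_{11}.
\end{equation*}
We use the following two theorems of Mukai.

\begin{thm}[\cite{Mukai11}]\label{thm:Mukai11}
The morphism $\mu$ is birational on coarse moduli spaces.
\end{thm}

\begin{thm}[\cite{Mukai9}]\label{thm:Mukai9}
A general curve of genus $9$ is a transverse intersection of the Lagrangian Grassmannian $LG(3,6)\subset\PP^{13}$ with a linear subspace $\PP^8$.
\end{thm}

We also use the existence of Lefschetz pencils in characteristic zero~\cite{Katz}. In a very ample linear system on a smooth projective variety, every member outside a subset of codimension at least two is smooth or has a single ordinary double point.

If $S\subset\PP^{11}$ contains a line $\ell$, then
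\begin{equation}\label{eq:lattice}
L^2=20,\qquad L\cdot\ell=1,\qquad \ell^2=-2.
\end{equation}
The lattice $\Lambda=\ZZ L\oplus\ZZ\ell$ has square-free discriminant $-41$, so it is primitive in $\Pic(S)$. Let $\NN\subset\FF$ be the closed locus of surfaces containing a line. By the theory of lattice polarised K3 surfaces~\cite{Dolgachev}, the locus $\NN$ is irreducible of dimension $18$, and its very general member has $\Pic(S)=\Lambda$.

\begin{lem}\label{lem:ample}
Let $S$ be a K3 surface with $\Pic(S)=\ZZ L\oplus\ZZ\ell$ as in~\eqref{eq:lattice}, where $L$ is nef and $\ell$ is a smooth rational curve. Then $L$, $L-\ell$ and $L-2\ell$ are very ample.
\end{lem}

\begin{proof}
For a class $\gamma=xL+y\ell$ put $u=\gamma\cdot\ell=x-2y$. Then
\begin{equation*}
2\gamma^2=41x^2-u^2,\qquad 2\gamma\cdot(L-k\ell)=41x-(2k+1)u.
\end{equation*}
In particular no nonzero class has square zero. Suppose that $\gamma\ne\ell$ is a smooth rational curve. Then $u\geq0$ and $u^2=41x^2+4$, so $u>0$. As $L$ is nef we get $x\geq1$, and hence $u<7x$. This gives $\gamma\cdot(L-k\ell)>0$ for $k=0,1,2$.

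These three classes have squares $20,16,8$. They have degrees $1,3,5$ on $\ell$ and positive intersection with $L$. Hence they are ample. By~\cite{SaintDonat}, an ample class of square at least $4$ is very ample unless $S$ contains a curve of square zero or the class is divisible by $2$. Neither happens here.
\end{proof}

\subsection{Divisor theory on $\Mb_{11}$}\label{divisortheory}
The Hodge class $\lambda$ and the classes $\delta_0,\dots,\delta_5$ of the boundary divisors $\Delta_0,\dots,\Delta_5$ of the moduli stack form a basis of $\Pic(\Mb_{11})\otimes\QQ$~\cite{AC}. We write $\delta=\sum\delta_i$, and we use the same letter for a divisor and its class. The canonical class of the stack is $13\lambda-2\delta$. A one-parameter family of stable curves with relative dualising sheaf $\omega$ satisfies Mumford's relation $12\lambda=\omega^2+\delta$~\cite{HarrisMumford}. The \emph{slope} of an effective divisor $a\lambda-\sum b_i\delta_i$ with all $b_i>0$ is $a/\min_i b_i$.

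\subsection{Families of tails}\label{tails}
We need one test curve in each of $\Delta_1,\dots,\Delta_5$.

\begin{prop}\label{prop:tails}
For $1\leq i\leq5$, a general point of $\Delta_i$ lies on a rational curve $T_i\subset\Delta_i$ with
\begin{equation*}
T_i\cdot\lambda=\binom{i+1}{2},\qquad T_i\cdot\delta_0=3i(i+3),\qquad T_i\cdot\delta_i=-1,
\end{equation*}
and $T_i\cdot\delta_j=0$ for $j\ne0,i$. In particular $T_i\cdot\beta=0$.
\end{prop}

The last assertion follows from the others, because the coefficient of $\delta_i$ in $\beta$ is $-i(11-i)/2$. To construct $T_i$ we attach a fixed general pointed curve of genus $11-i$ to a family over $\PP^1$ of stable pointed curves of genus $i$ with no separating nodes. Then $T_i\cdot\delta_i=-\psi$, where $\psi$ is the degree of the cotangent line at the marked point. For $i=1$ we take a general pencil of plane cubics, marked at a base point. The remaining cases are the two examples below. They are weighted homogeneous families at a non-Weierstrass point, of the kind studied in~\cite{AFS}\cite{Polishchuk}. The first also serves as a test curve in~\cite{Fedorchuk}.

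\begin{ex}\label{ex:two}
Let $i=2$. Consider the family
\begin{equation*}
y^2=x^6+a_2x^4+a_3x^3+a_4x^2+a_5x+a_6,\qquad a_j\in H^0(\PP^1,\OO(j)),
\end{equation*}
where $x$ and $y$ are fibre coordinates on $\OO(1)$ and $\OO(3)$. We complete each fibre in $\PP(1,1,3)$ and mark the point at infinity where $y/x^3=1$. Every smooth curve of genus $2$ marked at a non-Weierstrass point has such an equation.

We choose the $a_j$ general subject to the condition that the fibre over $0\in\PP^1$ is
\begin{equation}\label{eq:binary}
y^2=(x^3-1)^2.
\end{equation}
This fibre consists of two smooth rational curves meeting transversally at three points. At any other point of $\PP^1$ the values of the $a_j$ are unconstrained, and the sextics with a triple root have codimension two. Hence all fibres are stable with no separating nodes, and the family passes through a general point of $\Mb_{2,1}$.

The differentials $dx/y$ and $x\,dx/y$ identify the Hodge bundle with $\OO(2)\oplus\OO(1)$, so $\lambda=3$. The discriminant of the sextic has degree $30$, so $\delta_0=30$. The local coordinate $1/x$ at the marked point gives $\psi=1$.
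\end{ex}

\begin{ex}\label{ex:higher}
Let $i=3,4$ or $5$. A general canonical curve of genus $i$ is a complete intersection in $\PP^{i-1}$ of degrees
\begin{equation*}
(d_2,\dots,d_{i-1})=(4),\quad(2,3)\quad\text{or}\quad(2,2,2)
\end{equation*}
respectively. For a tuple $q=(q_2,\dots,q_{i-1})$ of forms of these degrees in $x_0,\dots,x_{i-1}$, let $C_q$ be its zero scheme. Call $q$ \emph{bad} if $C_q$ is not a curve with at worst nodes. The bad tuples have codimension at least two. This follows from the existence of Lefschetz pencils on $\PP(\bigoplus\OO(d_j))$, since an ordinary double point of the hypersurface $\sum y_jq_j=0$ corresponds to a node of $C_q$.

Let $p=(1:0:\dots:0)$ and let $V$ be the space of tuples vanishing at $p$. The pairs $(q,x)$ such that $C_q$ is a smooth curve at $x$ form a variety that is smooth over the space of tuples and is a homogeneous fibre bundle over $\PP^{i-1}$. Hence the bad tuples also have codimension at least two in the open subset of $V$ where $C_q$ is a smooth curve at $p$.

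Set $x_0=1$ and give $x_j$ weight $j$. Let $A\subset V$ be the subspace on which every monomial of $q_j$ has weight at least $j$, and let $q_j^0$ denote the part of weight exactly $j$. Let $A^\circ\subset A$ be the open set where all coefficients of all $q_j^0$ are nonzero. For $q\in A^\circ$ the linear parts of the $q_j$ are independent, so $C_q$ is a smooth curve at $p$. Let $U$ be the unipotent group of transformations of $V$ generated by
\begin{equation*}
x_j\longmapsto x_j+cx_k\quad(1\leq k<j),\qquad\qquad q_j\longmapsto q_j+cq_k\quad(2\leq k<j).
\end{equation*}
It preserves the isomorphism class of $(C_q,p)$.

We claim that the action map $U\times A^\circ\longrightarrow V$ is smooth. We must show that the infinitesimal action $\operatorname{Lie}(U)\longrightarrow V/A$ at $q\in A^\circ$ is surjective. Assign degree $w-j$ to a monomial of weight $w$ in the $j$th entry. The associated graded map is then the infinitesimal action at $q^0$, so we may assume $q=q^0$. The generators with a given index $j$ now fix the entries $q_m^0$ with $m<j$. In the $j$th entry they produce nonzero multiples of
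\begin{equation*}
x_1,\dots,x_{j-1},\ q_2^0,\dots,q_{j-1}^0.
\end{equation*}
These span the $j$th entry of $V/A$, because the only nonlinear monomials there are $x_1^2$ when $j=3$, and $x_1^2$ and $x_1x_2$ when $j=4$. Treating the entries in increasing order proves the claim.

It follows that a general $q\in A^\circ$ gives a general pointed curve of genus $i$, and that the bad tuples have codimension at least two in $A^\circ$. They therefore have codimension at least two among the tuples with a fixed general $q^0$. Fix such a $q^0$. Let the coefficient of each monomial of weight $w>j$ in $q_j$ be a general section of $\OO_{\PP^1}(w-j)$. The resulting family over $\PP^1$ avoids the bad tuples and passes through a general point of $\Mb_{i,1}$. Its fibres are nodal canonical curves, so they are stable and have no separating nodes.

The family lies in $\operatorname{Proj}\operatorname{Sym}\bigl(\bigoplus_{j=0}^{i-1}\OO_{\PP^1}(j)\bigr)$. Let $h$ be the tautological class and $f$ the class of a fibre, so that $h^i=\binom i2$ and $h^{i-1}f=1$. The coordinate $x_j$ has class $h-jf$ and the equation $q_j$ has class $d_jh-jf$. Adjunction gives $\omega=h+f$. Hence the Hodge bundle is $\bigoplus_{j=1}^i\OO(j)$ and $\lambda=\binom{i+1}2$. Since $x_0$ does not vanish along the section $p$, we have $\psi=1$. Finally,
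\begin{equation*}
\omega^2=(h+f)^2\prod_j(d_jh-jf)=18,\ 36,\ 60
\end{equation*}
for $i=3,4,5$, and Mumford's relation gives $\delta_0=54,\ 84,\ 120$. This completes the proof of Proposition~\ref{prop:tails}.
\end{ex}

\section{A divisor from K3 surfaces containing a line}\label{divisor}
\begin{defn}
Let $\PPP_\NN=\pi^{-1}(\NN)$, an irreducible divisor in $\PPP$, so that $D=\overline{\mu(\PPP_\NN)}$. Let $\Theta\subset\Mb_{11}$ be the image of the map $\Mb_{9,3}\longrightarrow\Mb_{11}$ that glues a copy of $\PP^1$ to the three marked points. It is closed and irreducible of dimension $27$.
\end{defn}

Theorem~\ref{thm:Mukai11} alone does not imply that $D$ is a divisor, as $\mu$ might contract $\PPP_\NN$. We rule this out by studying $\mu$ over $\Theta$. The main point is the classical fact that three general points of $LG(3,6)$ lie on a twisted cubic (see for example~\cite{PirioRusso}).

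\begin{prop}\label{prop:theta}
A very general point of $\Theta$ lies in $\mu(\PPP_\NN)$. Hence $\Theta\subset D$.
\end{prop}

\begin{proof}
Write the points of $\PP^{13}$ as $(u:M:M':v)$, where $M$ and $M'$ are symmetric $3\times3$ matrices. The sixfold $\Sigma=LG(3,6)$ is the closure of the set of points $(1:M:\adj M:\det M)$. It satisfies the equations
\begin{equation*}
\adj M=uM',\qquad \adj M'=vM,\qquad MM'=uvI,
\end{equation*}
and it contains the twisted cubic $\Gamma$ parametrised by $(1:tI:t^2I:t^3)$. On the span $\langle\Gamma\rangle=\{(u:sI:s'I:v)\}$ the equations become
\begin{equation*}
s^2=us',\qquad s'^2=vs,\qquad ss'=uv.
\end{equation*}
Hence $\Sigma\cap\langle\Gamma\rangle=\Gamma$ as schemes.

It follows that a general $\PP^9$ containing $\Gamma$ meets $\Sigma$ in a smooth surface. Away from $\Gamma$ this is Bertini's theorem. Along $\Gamma$, the linear forms vanishing on $\Gamma$ generate the rank five bundle $N^\vee_{\Gamma/\Sigma}(1)$. Four general such forms become dependent only in codimension two, and hence nowhere on the curve $\Gamma$. As $K_\Sigma=\OO(-4)$, the surface is a K3 surface.

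Consider the tuples $(\Pi,p_1,p_2,p_3)$, where the points $p_j\in\Sigma$ span a plane and $\Pi$ is a $\PP^8$ containing that plane. They form an irreducible variety, which dominates $\MM_{9,3}$ by Theorem~\ref{thm:Mukai9}. The group $Sp_6$ acts transitively on triples of pairwise transverse Lagrangian subspaces. So we may take $p_1,p_2,p_3$ to be the points $t=0,1,\infty$ of $\Gamma$, and a general $\Pi$ through them still gives a general point $[C,p_1,p_2,p_3]$ of $\MM_{9,3}$, with $C=\Sigma\cap\Pi$.

The span of $\Pi$ and $\Gamma$ is a general $\PP^9$ containing $\Gamma$, so it cuts out a smooth K3 surface $S$. On $S$ the curve $C$ is a hyperplane section that meets $\Gamma$ transversally at $p_1,p_2,p_3$. Put $\ell=\Gamma$ and $L=C+\Gamma$. From $C^2=16$ and $C\cdot\Gamma=3$ we see that~\eqref{eq:lattice} holds and that $L$ is nef.

Polarised K3 surfaces of Picard rank at least three, together with a smooth rational curve, form countably many families of dimension at most $17$. As $\dim|C|=9$, they account only for a countable union of subvarieties of dimension at most $26$ in $\MM_{9,3}$. Hence for very general $[C,p_1,p_2,p_3]$ the surface $S$ has Picard rank two, and so $\Pic(S)=\Lambda$. By Lemma~\ref{lem:ample} the class $L$ is very ample, and it embeds $\ell$ as a line. Thus $(S,C\cup\ell)\in\PPP_\NN$.
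\end{proof}

Let $\PPP^\circ\subset\PPP$ be the open set of points that are isolated in their fibre under $\mu$. By Theorem~\ref{thm:Mukai11} and Zariski's main theorem, $\mu$ restricts to an open immersion of coarse moduli spaces on $\PPP^\circ$.

\begin{prop}\label{prop:divisor}
The locus $D$ is an irreducible divisor meeting $\MM_{11}$, and
\begin{equation*}
D\cap\mu(\PPP^\circ)=\mu(\PPP_\NN\cap\PPP^\circ).
\end{equation*}
\end{prop}

\begin{proof}
Let $\Theta^\circ\subset\Theta$ be the image of $\MM_{9,3}$, and suppose that $\mu(S,X)\in\Theta^\circ$. Then $X=C\cup\ell$, where $C$ is smooth of genus $9$ and $L\cdot\ell=\deg\omega_X|_\ell=1$. Hence $\ell$ is a line and $S\in\NN$. The surface $S$ contains finitely many lines, and $\dim|C|=9$. Therefore
\begin{equation*}
\mu^{-1}(\Theta^\circ)\subset\PPP_\NN,\qquad\dim\mu^{-1}(\Theta^\circ)\leq18+9=\dim\Theta^\circ.
\end{equation*}
By Proposition~\ref{prop:theta}, the fibre of $\mu$ over a general point of $\Theta^\circ$ is nonempty, and by this bound it is finite. So $\PPP_\NN$ meets $\PPP^\circ$. Since $\PPP_\NN$ is a closed irreducible divisor and $\mu$ is an open immersion on $\PPP^\circ$, the locus $D$ is an irreducible divisor and the stated equality holds. It meets $\MM_{11}$ because a general hyperplane section is smooth.
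\end{proof}

\section{Moving curves}\label{moving}
We call a curve class \emph{moving} if it is represented by irreducible curves that fill a Zariski dense subset of $\Mb_{11}$. Such a class is nonnegative on $\Eff(\Mb_{11})$.

Let $R$ be a general pencil in $|L|$ on a general $(S,L)\in\FF$. All of its members are nodal, so it is a complete curve in $\PPP$. Its image in $\Mb_{11}$, which we also call $R$, is moving by Theorem~\ref{thm:Mukai11}. We recall the standard computation of its class. The total space of the pencil is the blow-up of $S$ at $20$ points. It has topological Euler characteristic $44$, and $\omega^2=-20+4\cdot20=60$. The Milnor numbers of the singular points of the fibres add up to
\begin{equation}\label{eq:milnor}
44-2(2-2\cdot11)=84.
\end{equation}
Hence
\begin{equation}\label{eq:R}
R\cdot\lambda=12,\qquad R\cdot\delta_0=84,\qquad R\cdot\delta_i=0\quad\text{for }i>0.
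\end{equation}

\begin{prop}\label{prop:etale}
The curve $R$ is contained in $\PPP^\circ$.
\end{prop}

\begin{proof}
We work on the stacks, which are smooth of the same dimension. The Jacobian determinant of $\mu$ is a section of $K_\PPP-\mu^*(13\lambda-2\delta)$. It does not vanish identically on $R$, since $\mu$ is dominant and $R$ passes through a general point of $\PPP$. As $R$ is a line in a fibre of the smooth map $\pi$, we have $K_\PPP\cdot R=-12$. By~\eqref{eq:R},
\begin{equation*}
(13\lambda-2\delta)\cdot R=156-168=-12.
\end{equation*}
So the Jacobian restricts to a nonzero section of a line bundle of degree zero on $R$, and it vanishes nowhere on $R$. Hence $\mu$ is \'etale, and in particular quasi-finite, along $R$.
\end{proof}

\classthm*

\begin{proof}
By Proposition~\ref{prop:divisor}, the locus $D$ is an irreducible divisor that is not a boundary divisor. A general K3 surface contains no line, so $R$ is disjoint from $\PPP_\NN$. Propositions~\ref{prop:divisor} and~\ref{prop:etale} show that its image is disjoint from $D$. Hence $R\cdot D=0$.

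By~\eqref{eq:R}, the classes $\beta,\delta_1,\dots,\delta_5$ form a basis of the hyperplane orthogonal to $R$. So $D=b\beta-\sum c_i\delta_i$ for some rational numbers $b$ and $c_i$. Proposition~\ref{prop:tails} gives
\begin{equation*}
c_i=T_i\cdot D.
\end{equation*}
The curve $T_i$ passes through a general point of $\Delta_i$, so it is not contained in $D$. Hence $c_i\geq0$. It follows that $b\beta=D+\sum c_i\delta_i$ is the class of a nonzero effective $\QQ$-divisor, so $b>0$. The slope of $D$ is therefore $7$.

It remains to show that $T_2$ meets $D$. Consider the point of $T_2$ given by the tail~\eqref{eq:binary}. It is a curve of genus $9$ attached at one point to a copy of $\PP^1$, which is in turn attached at three points to a second copy of $\PP^1$. This is the image of a point of $\Mb_{9,3}$ whose three marked points lie on a rational tail. So it belongs to $\Theta$, and hence to $D$ by Proposition~\ref{prop:theta}. Thus $c_2>0$.
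\end{proof}

\section{Covering curves and the effective cone of $\Mb_{11}$}\label{covering}
A nonzero pseudo-effective class is \emph{extremal} if, whenever it is written as a sum of two pseudo-effective classes, both are proportional to it. An effective divisor $E$ is \emph{rigid} if no positive multiple of $E$ moves in its linear system. A curve class is a \emph{covering curve} for an irreducible divisor $E$ if it is represented by irreducible curves that fill a Zariski dense subset of $E$. We use the following standard criterion.

\begin{lem}[{\cite[Lemma 4.1]{ChenCoskun}}]\label{lem:covering}
An irreducible effective divisor that has negative intersection with one of its covering curves is rigid and extremal in the pseudo-effective cone.
\end{lem}

Lefschetz pencils on the surfaces in $\NN$ cover $D$, but they have class $R$ and so meet $D$ in degree zero. We specialise them so that they acquire a member with an $A_5$ singularity. The stable reduction of this singularity is a case of~\cite{Hassett}, and its relation to $\Delta_2$ when one branch is a line appears in~\cite{AFS}\cite{Fedorchuk}. Let $S$ be a very general member of $\NN$, with line $\ell$, and fix a point $p\in\ell$.

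\begin{lem}\label{lem:A5}
There is a smooth irreducible curve $C\in|L-\ell|$ with $C|_\ell=3p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ample} the class $L-2\ell$ is very ample. Hence $H^1(S,L-2\ell)=0$, and the restriction map $H^0(S,L-\ell)\longrightarrow H^0(\ell,\OO(3))$ is surjective. Consider the linear system of sections whose restriction vanishes on $3p$. It contains $\ell+|L-2\ell|$, and it has a member that meets $\ell$ only at $p$. So $p$ is its only base point. A general member of $\ell+|L-2\ell|$ is smooth at $p$. By Bertini's theorem, a general member $C$ of the system is smooth. It is connected because $L-\ell$ is ample.
\end{proof}

The curve $C$ has genus $9$, and the only singular point of $X_0=C+\ell\in|L|$ is an $A_5$ singularity at $p$. Take the pencil spanned by $X_0$ and a general $X_\infty\in|L|$, with parameter $t$. Let $B$ be the curve in $\Mb_{11}$ obtained from it by the base change $t=s^6$ followed by stable reduction.

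\begin{prop}\label{prop:covering}
The class of $B$ is a covering curve for $D$, and numerically
\begin{equation*}
6R\equiv B+T_2.
\end{equation*}
\end{prop}

\begin{proof}
The curves in $|L|$ that are not nodal have codimension at least two. So every member of the pencil other than $X_0$ is nodal, and hence is stable with no separating node. The pencil has $20$ distinct base points, none equal to $p$, so its total space is again the blow-up of $S$ at $20$ points. An $A_5$ singularity has Milnor number $5$. By~\eqref{eq:milnor}, the other members have $79$ nodes in total.

In suitable analytic coordinates at $p$, the pencil is given by $t=w^2-x^6$. The base change is branched only at $X_0$ and at the smooth member $X_\infty$. After it we have $\omega^2=6\cdot60=360$, and the total space has exactly one singular point,
\begin{equation*}
w^2=x^6+s^6.
\end{equation*}
Blow up the origin of the $(x,s)$-plane and normalise the double cover. The branch locus becomes six disjoint smooth curves, so this gives a resolution $\nu$. Its exceptional curve $G$ is smooth of genus $2$ with $G^2=-2$. By adjunction the new relative dualising sheaf is $\nu^*\omega-2G$, whose square is $352$.

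The fibre over $s=0$ is now the reduced nodal chain $C\cup G\cup\ell$. The curve $\ell$ meets the rest of the fibre once, so it is a $(-1)$-curve. Contracting it gives a stable family with smooth total space, with central fibre $C\cup G$, and with $\omega^2=353$. Hence
\begin{equation*}
B\cdot\delta_0=6\cdot79=474,\qquad B\cdot\delta_2=1,\qquad B\cdot\lambda=\frac{353+475}{12}=69,
\end{equation*}
and $B\cdot\delta_i=0$ for $i\ne0,2$. The curve $T_2$ has degrees $3$, $30$ and $-1$ on $\lambda$, $\delta_0$ and $\delta_2$, and degree zero on the other boundary classes. Comparison with~\eqref{eq:R} gives $6R\equiv B+T_2$.

Finally, $B$ is an irreducible curve in $D$ that passes through $[X_\infty]$. As $S$ is very general in $\NN$ and $X_\infty$ is general in $|L|$, these points are Zariski dense in $D$.
\end{proof}

\extremal*

\begin{proof}
By Theorem~\ref{thm:class} and Proposition~\ref{prop:covering},
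\begin{equation*}
B\cdot D=6R\cdot D-T_2\cdot D=-c_2<0.
\end{equation*}
Since $B$ is a covering curve for the irreducible divisor $D$, Lemma~\ref{lem:covering} shows that $D$ is rigid and extremal.

Now let $E=a\lambda-\sum b_i\delta_i$ be any irreducible divisor of slope $7$. Then $a\leq7b_0$, while $R\cdot E\geq0$ gives $a\geq7b_0$. Hence $a=7b_0$ and $R\cdot E=0$, so that
\begin{equation*}
b_2-9b_0=T_2\cdot E=-B\cdot E.
\end{equation*}
We have $T_2\cdot E\geq0$ because $E\ne\Delta_2$. If $E\ne D$, then also $B\cdot E\geq0$, and so $b_2=9b_0$. If $E=D$, then $b_2-9b_0=c_2>0$.
\end{proof}

The two Brill--Noether divisors have classes proportional to $\beta$, and we can now compare them with $D$.

\brillnoether*

\begin{proof}
By Theorem~\ref{thm:class},
\begin{equation*}
b\beta=D+\sum_{i=1}^5c_i\delta_i
\end{equation*}
is a sum of effective classes. The summand $c_2\delta_2$ is nonzero and is not proportional to $\beta$. Hence $\beta$ is not extremal, and it lies in the cone spanned by $D$ and the boundary divisors. On the other hand, the classes $\beta,\delta_0,\dots,\delta_5$ form a basis of $\Pic(\Mb_{11})\otimes\QQ$, and in this basis $D$ has the negative coordinate $-c_2$.
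\end{proof}

\end{document}
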